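\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{algorithm,algorithmic,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\head}[1]{\par\addvspace{0.8\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\title{Approximating GSP Autobidding Equilibria\\ with Any Number of Advertisers and Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}

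\begin{document}
\maketitle

\begin{abstract}
In sponsored shopping under generalized second-price (GSP) pricing, computing a $\gamma$-approximate autobidding equilibrium is PPAD-hard for every constant $\gamma<1$. The known polynomial-time algorithms fix the number of advertisers or the number of slots. We show that the hardness depends on the numerical range of the market. For any number of advertisers, products, and slots, and for arbitrary click-through rates, we compute a $\gamma$-approximate equilibrium in time $(2\rho)^{O(1/\gamma)}\poly(L)$, where $L$ is the binary input length. Under return-on-investment (ROI) constraints, the \emph{spread} $\rho$ is the ratio of the largest value to the smallest. Under budget constraints, it also includes the factor by which an advertiser could overspend. This gives a polynomial-time approximation scheme for all markets of polynomial spread, including all markets whose values and budgets are written in unary. Bid consistency and feasibility hold exactly. The algorithm first locates an equilibrium coarsely, using the fact that all advertisers share a bounded supply of price gaps. It then refines this location by solving a monotone fixed-point problem. We also prove that inverse-polynomial accuracy is PPAD-hard already for $\rho\le2$, and that the exponent $1/\gamma$ is optimal unless \textsc{Pure-Circuit} has subexponential algorithms.
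\end{abstract}

\noindent\textbf{Keywords:} Autobidding, generalized second-price auctions, approximation schemes, budget constraints, return on investment, PPAD.

\section{Introduction}

A product pays much less than its bid only when no rival bids just below it. In a crowded auction this is rare: each such product needs an empty stretch of the bid axis, and the axis has room for few of them. We turn this observation into an algorithm for autobidding equilibria.

In sponsored shopping~\cite{DLPST26}, each advertiser submits a catalog of products to one position auction~\cite{EOS07,Varian07}. An autobidder scales the whole catalog by one multiplier, subject to a budget or a return-on-investment (ROI) constraint. Hansen, Li, and Nie~\cite{HLN26} proved that finding a $\gamma$-approximate equilibrium is PPAD-hard for every constant $\gamma<1$, that is, for every nontrivial guarantee. Huang, Liu, Yan, and Wang~\cite{HLYW26} then gave exact polynomial-time algorithms for a fixed number of advertisers or of slots. Together these results suggest that large markets are intractable.

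However, the hard instances of~\cite{HLN26} place each gate of a circuit on its own value scale, so their values differ by exponential factors. Products that compete for one query are unlikely to differ so much. This leaves a basic question: \emph{can equilibria of arbitrarily large markets be approximated efficiently when the numbers in the market have a moderate range?}

We show that they can. The relevant parameter is the \emph{spread}
\begin{equation}\label{eq:spread}
\rho=\omega\cdot\frac{v_{\max}}{v_{\min}},
\qquad
\omega=
\begin{cases}
1&\text{under ROI constraints},\\[2pt]
\max\bigl\{1,\ \max_i c_1\sum_{a\in\I_i}v_a/B_i\bigr\}&\text{under budget constraints}.
\end{cases}
\end{equation}
Here $v_a$ is the value of product $a$, $\I_i$ and $B_i$ are the catalog and budget of advertiser $i$, and $c_1$ is the largest click-through rate. The algorithm rests on two principles.

\head{Principle I: Price Gaps Are Scarce.}
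Give each advertiser a \emph{base multiplier}, roughly the one it would use if it paid its own bids. An advertiser can bid well above its base only if one of its products sits on top of a gap in the rival bids. In every ranking these gaps are disjoint. Hence the \emph{total} logarithmic displacement from the base multipliers is $O(\log 2\rho)$, apart from at most one advertiser. The gaps also reveal which advertisers are displaced. We obtain a short list of profiles, one of which is close to an equilibrium of a smoothed auction.

\head{Principle II: Nearby Competition Is Monotone.}
Closeness is not enough, because an arbitrarily small change of bids can change allocations and payments by large factors. A rival who raises its bid has two opposite effects on an advertiser: it raises the advertiser's price, and it may take the advertiser's slot. Near a known profile the first effect is small and can be frozen. The remaining system is monotone, under ROI constraints as well as budgets. Solving it is a fixed-point problem for an $\ell_\infty$-nonexpansive map, and its solution can be rounded to one with exact ties.

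\begin{theorem}[Approximate Equilibria in Markets of Any Size]\label{thm:main}
Under budget constraints and under ROI constraints, a $\gamma$-approximate autobidding equilibrium can be computed in time
\[
(2\rho)^{O(1/\gamma)}\cdot\poly(L)
\]
for every $\gamma\in(0,1)$, where $L$ is the binary input length. The output consists of rational multipliers and an explicit distribution over valid rankings. The numbers of advertisers, products, and slots, and the click-through rates, are unrestricted.
\end{theorem}

The solution concept is exactly the one proved hard in~\cite{HLN26}: only maximal pacing is relaxed. If values and budgets are integers written in unary, then $\rho$ is polynomial in $L$, and Theorem~\ref{thm:main} is a polynomial-time approximation scheme. Thus the constant inapproximability of~\cite{HLN26} is a weak form of hardness. Unless PPAD has polynomial-time algorithms, it cannot hold for markets of polynomial spread.

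Our second theorem shows that the dependence on $\gamma$ cannot be improved much.

\begin{theorem}[Limits of Approximation]\label{thm:lower}
The following statements hold in both models, even if all products are displayed and all click-through rates equal one.
\begin{enumerate}[label=(\alph*)]
\item Computing a $\gamma$-approximate equilibrium is PPAD-hard when $1/\gamma$ is given in unary, even for $\rho\le2$.
\item Suppose that for each fixed $\gamma$, a $\gamma$-approximate equilibrium can be computed in time $O((\rho L)^{f(\gamma)})$, where $f(\gamma)=o(1/\gamma)$ as $\gamma\to0$. Then, for every $\delta>0$, \textsc{Pure-Circuit} with $m$ gates can be solved in time $O(2^{\delta m})$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\caption{Complexity of GSP Autobidding Equilibria. Every row applies to budgets and to ROI.}
\label{tab:overview}
\vspace{0.5em}
\begin{tabular}{@{}llll@{}}
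\toprule
\textbf{Restriction}&\textbf{Accuracy}&\textbf{Complexity}&\textbf{Reference}\\
\midrule
None&Exact&FIXP-complete&\cite{HLN26,HLY26,Shimizu26}\\
None&Any fixed $\gamma\in(0,1)$&PPAD-complete&\cite{HLN26}\\
Fixed number of advertisers or slots&Exact&Polynomial&\cite{HLYW26}\\
\midrule
$\rho\le\poly(L)$&Any fixed $\gamma\in(0,1)$&Polynomial&Theorem~\ref{thm:main}\\
$\rho=O(1)$&Any $\gamma\in(0,1)$&$2^{O(1/\gamma)}\poly(L)$&Theorem~\ref{thm:main}\\
$\rho\le2$&$\gamma=1/\poly(L)$&PPAD-hard&Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:overview} compares these results with earlier ones.

\subsection{Context and Related Work}

\head{Sponsored-Shopping Equilibria.}
D\"utting et al.~\cite{DLPST26} introduced the model and proved existence by perturbing bids. Hansen, Li, and Nie~\cite{HLN26} proved membership in FIXP and PPAD, coupling all tie-breaking decisions through one uniform random variable. Our smoothing in Section~\ref{sec:foundations} combines these two ideas. Our lower bound adapts their gadget, in which one rival bid prices a block of identical products, to closely spaced scales. Exact computation was shown FIXP-complete by Shimizu~\cite{Shimizu26} for budgets and by Huang, Liu, and Yan~\cite{HLY26} for both models. The closest algorithms are those of~\cite{HLYW26}. Our base multipliers resemble their recovery of multipliers from the display threshold. Their bound on the number of exceptional advertisers comes from the number of slots, while ours comes from the length of the bid axis.

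\head{Pacing in First- and Second-Price Auctions.}
First-price pacing is monotone and is solved by a convex program~\cite{CKPSSSW22}. Second-price pacing~\cite{CKSS22} is PPAD-hard to approximate~\cite{CKK24,LT24,Liu26}, and is tractable with few buyers~\cite{YWL26} or few goods~\cite{HYWL26}. Chen, Kroer, and Kumar~\cite{CKK24} round near ties to exact ties in their membership proof, and Lemma~\ref{lem:snap} is an argument of the same kind. Enumerating a coarse summary of the population is a familiar step in approximation schemes for anonymous games~\cite{DP15}. Here it does not suffice on its own, since payments are discontinuous and one advertiser may own most of the products.

\head{Fixed Points of Nonexpansive Maps.}
The link between monotonicity and $\ell_\infty$-nonexpansiveness is classical~\cite{CT80}. Approximate fixed points of such maps can be found with polynomially many queries~\cite{CLY24}. The running time was recently reduced to subexponential~\cite{FH26}, then to quasipolynomial~\cite{SF26}, and then by OpenAI to polynomial; see Fearnley's account~\cite{Fearnley26}. We use this last result as a black box, in one place.

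\section{Preliminaries}

\subsection{Auction Model}

There are $n$ advertisers and $M$ products, called items. Item $a$ has an owner $o(a)\in[n]$ and a rational value $v_a>0$. The catalog $\I_i$ of advertiser $i$ is nonempty. The $K$ slots have rational click-through rates (CTRs) $1\ge c_1\ge\dots\ge c_K>0$, and $c_k=0$ for $k>K$. A profile $\alpha$ of multipliers induces the bids $b_a=\alpha_{o(a)}v_a$.

A \emph{ranking} $r$ is a total order of all items. It is \emph{valid at $\alpha$} if bids are nonincreasing along it. For any ranking $r$ and any bid vector $b$, the price of item $a$ is
\[
p_a(r,b)=\max\{b_{a'}: a'\text{ follows }a\text{ in }r,\ o(a')\ne o(a)\},\qquad\max\varnothing=0.
\]
An item in position $k$ gives its owner value $c_kv_a$ and costs it $c_kp_a(r,b)$. For a distribution $\pi$ over rankings, let $V_i$ and $P_i$ be the expected total value and payment of advertiser $i$.

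\subsection{Autobidding Equilibria}

Each advertiser has a \emph{target} $T_i$. In the budget model, $T_i$ is a rational budget $B_i>0$, and multipliers lie in $[0,\alpha^+]$ with $\alpha^+=1$. In the ROI model, $T_i=V_i$, and multipliers lie in $[1,\alpha^+]$ with $\alpha^+=A=1+\sum_av_a/v_{\min}$.

\begin{definition}[Approximate Autobidding Equilibrium~\cite{HLN26}]\label{def:eq}
A pair $(\alpha,\pi)$ is a \emph{$\gamma$-approximate equilibrium} if:
\begin{enumerate}[label=(\alph*)]
\item \textbf{Bid Consistency.} Every ranking in the support of $\pi$ is valid at $\alpha$.
\item \textbf{Feasibility.} $P_i\le T_i$ for every advertiser $i$.
\item \textbf{Approximately Maximal Pacing.} If $\alpha_i<\alpha^+$, then $P_i\ge(1-\gamma)T_i$.
\end{enumerate}
\end{definition}

Put $\alpha^-=1/\omega$, with $\omega$ as in~\eqref{eq:spread}. In a valid ranking no price exceeds the item's own bid. Hence, in both models, an advertiser with $\alpha_i=\alpha^-$ is automatically feasible. We search only in $[\alpha^-,\alpha^+]^n$.

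\begin{example}[One Gap Shared by Many Advertisers]
Let $n\ge2$ ROI advertisers each own one item of value $1$, and let $K=n$ with unit CTRs. If all use the multiplier $n/(n-1)$ and the ranking is uniformly random, then each pays its bid with probability $1-1/n$ and pays zero otherwise. This is an exact equilibrium. Every advertiser bids above its value, but all of them draw on the single gap below the last bid. Their total displacement $n\ln\frac n{n-1}$ stays bounded as $n$ grows.
\end{example}

\head{Computational Conventions.}
All norms are $\ell_\infty$-norms. In Sections~\ref{sec:foundations}--\ref{sec:local}, ``polynomial'' means polynomial in $L$ and $1/\gamma$. We use the following result.

\begin{theorem}[OpenAI; see {\cite[Theorem~4.1]{Fearnley26}}]\label{thm:blackbox}
Let $f:[0,1]^n\to[0,1]^n$ be an $\ell_\infty$-contraction with factor $\lambda<1$, and let $\xi>0$. A rational point $x$ with $\|f(x)-x\|\le\xi$ can be found with a number of evaluations of $f$, and a running time, polynomial in $n$, $\log(1/\xi)$, and $\log(1/(1-\lambda))$.
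\end{theorem}

The theorem extends to nonexpansive maps, by applying it to $(1-\xi/2)f$ with accuracy $\xi/2$. It also extends to self-maps of a rational box: compose the map with the projection from an enclosing cube, rescale, and project the answer.

\section{Common Structural Foundations}\label{sec:foundations}

Both principles concern a smoothed auction in logarithmic coordinates. This section defines that auction and fixes one of its equilibria as a reference point.

\subsection{Smoothed Rankings}

Scale all values and budgets by a common factor so that $\alpha^-v_{\min}=2$. This changes neither $\rho$ nor the equilibria. Set
\[
\varepsilon=\frac1{\lceil100/\gamma\rceil},\qquad g=1+\varepsilon,\qquad
\Lambda=\lceil\log_g(2\rho)\rceil+1=O\Bigl(\frac{\log2\rho}{\gamma}\Bigr).
\]
Choose a polynomially bounded integer $\ell$ such that $2^\ell$ bounds the numerators and denominators of $\alpha^\pm$, of all ratios $v_a/v_{a'}$, and of $g^h$ for all integers $|h|\le\log_g(\alpha^+/\alpha^-)+3$. The smoothing width is
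\[
\sigma=\frac{2^{-\ell(n+1)}}{4(n+1)}.
\]
Compute rationals $u_a$ and $x^-\le0\le x^+$ of polynomial length that lie within $\sigma$ of $\log_gv_a$, $\log_g\alpha^-$, and $\log_g\alpha^+$, respectively. Take $x^+=0$ for budgets and $x^-=0$ for ROI.

A point $x\in X=[x^-,x^+]^n$ stands for the multipliers $g^{x_i}$. The \emph{score} of item $a$ is $y_a(x)=x_{o(a)}+u_a$. By the choice of scale,
\begin{equation}\label{eq:range}
y_a(x)>0\ \text{ for all }x\in X,\qquad\text{and}\qquad y_a(x)<\Lambda\ \text{ whenever }x_{o(a)}\le0.
\end{equation}

For $s\in[0,1]$, let $r(x,s)$ rank the items in decreasing order of $y_a(x)+\sigma s\,o(a)/n$, with ties broken by a fixed order of the items. The relative order of two items with the same owner depends on neither $x$ nor $s$. Let $c_a(x,s)$ be the CTR of the position of $a$, and let $\pi(x)$ be the distribution of $r(x,s)$ for uniform $s$. All expectations below are over $s$. We write $V_i(x)$ and $T_i(x)$ for the value and target under $\pi(x)$.

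\begin{lemma}[Smoothed Rankings]\label{lem:smooth}
Let $x,x'\in X$.
\begin{enumerate}[label=(\alph*)]
\item If $a$ precedes $a'$ in $r(x,s)$, then $y_a(x)\ge y_{a'}(x)-\sigma$.
\item The distribution $\pi(x)$ is supported on at most $M^2$ rankings. For rational $x$, it is computable in polynomial time.
\item The probability that $r(x,s)\ne r(x',s)$ is at most $M^3\|x-x'\|/\sigma$.
\item Suppose $x'_i-x_i\ge x'_j-x_j$ for all $j$, and let $a\in\I_i$. Every item that follows $a$ in $r(x,s)$ also follows $a$ in $r(x',s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturbations lie in $[0,\sigma]$, which gives (a). For two items with different owners, the difference of perturbed scores is affine in $s$, with slope at least $\sigma/n$ in absolute value. So their order switches at most once, at a point that moves by at most $2n\|x-x'\|/\sigma$ when $x$ is replaced by $x'$. There are fewer than $M^2/2$ pairs, which gives (b) and (c). In (d), the perturbed score of $a$ rises by at least as much as that of any other item.
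\end{proof}

\subsection{Price Factors and a Reference Point}

We ignore short gaps. For a positive bid vector $b$, the \emph{price factor} of item $a$ is
\[
q_a(r,b)=\min\bigl\{1,\ g^{50}\,p_a(r,b)/b_a\bigr\}.
\]
The item is \emph{discounted} if its price factor is below one. Define
\[
Y_i(x;b)=\E\sum_{a\in\I_i}c_a(x,s)\,v_a\,q_a(r(x,s),b)\ \le\ V_i(x).
\]
Thus $\alpha_iY_i$ plays the role of a payment. Call $b$ \emph{adapted to $x$} if $|\log_gb_a-y_a(x)|\le21$ for all items $a$.

\begin{lemma}[Discounts Occur in the Worst Position]\label{lem:worst}
Let $b$ be adapted to $x$, and fix an item $a$. The set of items following $a$ is the same for all $s$ at which $a$ is discounted in $r(x,s)$. At every such $s$, we have $c_a(x,s)=\min_{s'}c_a(x,s')$.
\end{lemma}

\begin{proof}
Let $a$ be discounted at $s$, and let $a'$ be an item of another owner that follows $a$. Then $b_{a'}<g^{-50}b_a$, so $y_{a'}(x)<y_a(x)-8$. By Lemma~\ref{lem:smooth}(a), $a'$ follows $a$ for every $s'$. Hence the set of items following $a$ at $s$ is contained in the corresponding set at every $s'$. Both claims follow.
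\end{proof}

An ROI advertiser may have a tiny or zero target. The next lemma lets us use additive tolerances nevertheless. Put $T_0=\min_iB_i$ for budgets and $T_0=c_Kv_{\min}$ for ROI, and let $\eta=\varepsilon T_0/4$. Call a number $\mu>0$ \emph{admissible} if the model is the budget model or $\mu\ge1$.

\begin{lemma}[Additive Tolerance]\label{lem:tolerance}
Let $b$ be adapted to $x$ and let $\mu$ be admissible. If $\mu Y_i(x;b)\ge T_i(x)-2\eta$, then $g\mu Y_i(x;b)\ge T_i(x)$.
\end{lemma}

\begin{proof}
If $T_i(x)\ge T_0$, use $g(1-\varepsilon/2)\ge1$. Otherwise the model is ROI and $V_i(x)<c_Kv_{\min}$, so no item of $i$ is displayed for all $s$. By Lemma~\ref{lem:worst}, every discounted item of $i$ has CTR zero. Hence $Y_i(x;b)=V_i(x)=T_i(x)$, and $\mu\ge1$ gives the claim.
\end{proof}

Let $b(x)=(g^{y_a(x)})_a$, and define the \emph{smoothed payment} $\widetilde P_i(x)=g^{x_i}Y_i(x;b(x))$.

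\begin{lemma}[Reference Point]\label{lem:reference}
There is a point $x^*\in X$ such that, for every advertiser $i$,
\begin{align}
x^*_i<x^+&\ \Longrightarrow\ g\widetilde P_i(x^*)\ge T_i(x^*),\label{eq:ref1}\\
x^*_i>x^-&\ \Longrightarrow\ \widetilde P_i(x^*)<T_i(x^*).\label{eq:ref2}
\end{align}
\end{lemma}

\begin{proof}
The functions $\widetilde P_i$ and $T_i$ are continuous by Lemma~\ref{lem:smooth}(c). Apply Brouwer's theorem to the map whose $i$th coordinate is the projection of $x_i+T_i(x)-\widetilde P_i(x)-\eta$ onto $[x^-,x^+]$. At a fixed point, $x^*_i>x^-$ implies $\widetilde P_i\le T_i-\eta$, and $x^*_i<x^+$ implies $\widetilde P_i\ge T_i-\eta$. Lemma~\ref{lem:tolerance} turns the latter inequality into~\eqref{eq:ref1}.
\end{proof}

We fix such a point $x^*$. It is used only in the analysis.

\section{Coarse Search through Price Gaps}\label{sec:coarse}

Although $x^*$ has $n$ coordinates, it can be located with $O(\Lambda)$ bits of advice, together with a guess for one exceptional advertiser.

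\begin{theorem}[A Short List of Profiles]\label{thm:list}
In time $2^{O(\Lambda)}\poly(L,1/\gamma)$, one can compute a list of points of $X\cap\mathbb Z^n$ that contains a point $x^0$ with $\|x^0-x^*\|\le5$.
\end{theorem}

In this section, $y_a$, $V_i$, $T_i$, and $\widetilde P_i$ are evaluated at $x^*$. We abbreviate $c_a(s)=c_a(x^*,s)$ and $q_a(s)=q_a(r(x^*,s),b(x^*))$.

\head{Base Multipliers.}
We first estimate what each advertiser would bid if it received no discounts.

\begin{lemma}[Base Multipliers]\label{lem:base}
In time $2^{O(\Lambda)}\poly(L,1/\gamma)$, one can list integer points of $[x^-,0]^n$ such that, for one listed point $z$, the \emph{displacements} $e_i=x^*_i-z_i$ satisfy
\begin{equation}\label{eq:base}
e_i\ge-5,\qquad\text{and}\qquad e_i\ge1\ \Longrightarrow\ g^{z_i}V_i\ge T_i.
\end{equation}
\end{lemma}

\begin{proof}
For ROI, take $z=0$. For budgets, let $c(y)=c_{1+|\{a:\,y_a>y\}|}$ be the CTR available at score $y$. This function is nondecreasing. By Lemma~\ref{lem:smooth}(a), $c(y_a-1)\le c_a(s)\le c(y_a+1)$ for all $a$ and $s$.

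Put $\theta=c_1/\omega$. Let $C(y)$ be the largest number of the form $\theta(g^k-1)$, with $k$ a nonnegative integer, that is at most $c(\lfloor y\rfloor)$. The next number of this form is $gC(y)+\varepsilon\theta$. Therefore
\begin{equation}\label{eq:ctr}
C(y_a-1)\le c_a(s)\le gC(y_a+2)+\varepsilon\theta.
\end{equation}
The exponent $k$ is at most $\log_g(1+\omega)\le\Lambda$. By~\eqref{eq:range}, $C$ vanishes for $y<0$ and is constant for $y\ge\Lambda$. So $C$ is described by a nondecreasing sequence of $\Lambda+1$ integers in $[0,\Lambda]$. We enumerate all such sequences, of which there are at most $2^{2\Lambda+1}$.

Given $C$, define
\[
F_i(t)=g^t\sum_{a\in\I_i}v_aC(t+u_a).
\]
This function is nondecreasing, and $F_i(t+1)\ge gF_i(t)$. Let $z_i$ be the least integer $t\in[x^-,0]$ with $F_i(t)\ge B_i$, or $0$ if there is none. We verify~\eqref{eq:base} for the correct $C$.

If $x^*_i=0$, then $e_i\ge0$. Otherwise~\eqref{eq:ref1}, \eqref{eq:ctr}, and $\theta\sum_{a\in\I_i}v_a\le B_i$ give
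\[
B_i/g\le\widetilde P_i\le g^{x^*_i}V_i\le F_i(x^*_i+2)/g+\varepsilon B_i.
\]
Hence $F_i(x^*_i+2)\ge(1-\varepsilon g)B_i\ge B_i/g^2$. It follows that $F_i(x^*_i+4)\ge B_i$, so $z_i\le x^*_i+5$.

If $e_i\ge1$, then $z_i<0$, so $F_i(z_i)\ge B_i$. Moreover, $C(z_i+u_a)\le C(y_a-1)\le c_a(s)$ for all $a\in\I_i$ and all $s$. Thus $g^{z_i}V_i\ge F_i(z_i)\ge B_i$.
\end{proof}

Fix the point $z$ of the lemma. The \emph{base score} of item $a$ is $\bar y_a=z_{o(a)}+u_a$. It lies in $(0,\Lambda)$ by~\eqref{eq:range}, and $y_a=\bar y_a+e_{o(a)}$. Call advertiser $i$ \emph{displaced} if $e_i\ge1$.

\head{Witness Gaps.}
Every displaced advertiser holds a long gap with a sufficiently large probability.

\begin{lemma}[Witness Gaps]\label{lem:witness}
Every displaced advertiser $i$ has an item $a_i$, an event $\mathcal E_i\subseteq[0,1]$ of probability $w_i$, and a number $t_i\in\{-\infty\}\cup(0,\infty)$ with the following properties. Write $J_i=(t_i,y_{a_i}]$.
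\begin{enumerate}[label=(\alph*)]
\item For $s\in\mathcal E_i$, the highest score of another owner's item following $a_i$ is $t_i$. The value $-\infty$ means that there is no such item.
\item $t_i<\bar y_{a_i}-50$, \ $w_i>1-g^{-e_i}$, \ and \ $w_i|J_i|>e_i$.
\item If $i\ne j$ and $\mathcal E_i\cap\mathcal E_j\ne\varnothing$, then $J_i\cap J_j=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x^*_i>z_i\ge x^-$. So~\eqref{eq:ref2} and~\eqref{eq:base} give $\widetilde P_i<g^{z_i}V_i$, that is, $Y_i(x^*;b(x^*))<g^{-e_i}V_i$. Some item $a=a_i$ of $i$ therefore satisfies
\[
\E[c_a(s)q_a(s)]<g^{-e_i}\,\E[c_a(s)].
\]
In particular $\E[c_a(s)]>0$. Let $\mathcal E_i$ be the event that $a$ is discounted; it has positive probability. By Lemma~\ref{lem:worst}, the items following $a$ are the same throughout $\mathcal E_i$. This defines $t_i$ and proves (a). On $\mathcal E_i$, the price factor has the constant value $q=g^{50-|J_i|}$, and $c_a(s)$ is at most its mean. Hence
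\[
\E[c_a(s)q_a(s)]\ge(1-w_i+w_iq)\,\E[c_a(s)],
\qquad\text{so}\qquad
1-w_i+w_iq<g^{-e_i}.
\]
The expression $1-w_i+w_iq$ is at least each of $q$, $1-w_i$, and $q^{w_i}$, the last by the weighted AM--GM inequality. These three bounds give the three inequalities in (b).

For (c), take $s\in\mathcal E_i\cap\mathcal E_j$, and suppose that $a_i$ precedes $a_j$ at $s$. Then $y_{a_j}\le t_i$ by (a).
\end{proof}

\begin{lemma}[Total Displacement]\label{lem:total}
At most one advertiser has $e_i>\Lambda$. The displacements of all other displaced advertisers sum to at most $4\Lambda$.
\end{lemma}

\begin{proof}
If $e_i>\Lambda$, then $t_i<\bar y_{a_i}<\Lambda<y_{a_i}$, so $\Lambda\in J_i$. Also $w_i>1-g^{-\Lambda}>1/2$. Two such advertisers would contradict Lemma~\ref{lem:witness}(c).

Now consider the advertisers with $1\le e_i\le\Lambda$. Their bounded intervals $J_i$ lie in $(0,2\Lambda)$. For each $s$, the intervals with $s\in\mathcal E_i$ are disjoint. Taking expectations gives $\sum e_i\le\sum w_i|J_i|\le2\Lambda$, where the sums range over the bounded intervals.

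Any two unbounded intervals intersect, so their events are disjoint and their probabilities sum to at most one. By concavity,
\[
w_i>1-g^{-e_i}\ge\frac{e_i}{\Lambda}(1-g^{-\Lambda})\ge\frac{e_i}{2\Lambda}.
\]
These advertisers therefore also contribute at most $2\Lambda$.
\end{proof}

\head{Identifying the Displaced Advertisers.}
Guessing $O(\Lambda)$ advertisers directly would cost $n^{O(\Lambda)}$. We guess parts of the bid axis instead. For $h\in\{0,\dots,\Lambda-1\}$, let \emph{bucket} $h$ be the set of advertisers that own an item with base score in $[h,h+1)$. The buckets depend only on $z$.

\begin{lemma}[Evacuated Buckets]\label{lem:buckets}
Every advertiser with $e_i\ge3$ belongs to a bucket all of whose members are displaced.
\end{lemma}

\begin{proof}
Take the bucket containing the base score of $a=a_i$. Let $j\ne i$ be a member, with an item $a'$ such that $|\bar y_{a'}-\bar y_a|<1$. By~\eqref{eq:base}, $y_{a'}>\bar y_a-6>t_i$. So $a'$ precedes $a$ on $\mathcal E_i$, and $y_{a'}\ge y_a-\sigma$. Therefore $e_j=y_{a'}-\bar y_{a'}>e_i-1-\sigma>1$.
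\end{proof}

\head{Correctness and Running Time.}
\begin{proof}[Proof of Theorem~\ref{thm:list}]
Enumerate the points $z$ of Lemma~\ref{lem:base}. For each one, enumerate the $2^\Lambda$ sets of buckets. Let $S$ be the union of the chosen buckets, and discard the choice if $|S|>4\Lambda+1$. Enumerate the nonnegative integer vectors $d$ supported on $S$ such that $z+d\in X$ and all coordinates except at most one sum to at most $4\Lambda$. The exceptional coordinate and its value have polynomially many choices, because $x^+-x^-$ is polynomially bounded. The other coordinates have at most $2^{8\Lambda+1}$ choices. List every resulting point $z+d$. This takes the stated time.

Consider the correct $z$, and choose exactly those buckets whose members are all displaced. By Lemma~\ref{lem:total}, $|S|\le4\Lambda+1$, and the vector with $d_i=\lfloor e_i\rfloor$ on $S$ is enumerated. On $S$, the point $z+d$ is within $1$ of $x^*$. Outside $S$, we have $-5\le e_i<3$ by~\eqref{eq:base} and Lemma~\ref{lem:buckets}.
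\end{proof}

\section{Local Refinement through Monotonicity}\label{sec:local}

The second step has no dependence on the spread.

\begin{theorem}[Local Refinement]\label{thm:local}
There is a polynomial-time algorithm that, given $x^0\in X\cap\mathbb Z^n$, returns rational multipliers $\alpha$ and an explicit distribution $\pi$ over rankings. If $\|x^0-x^*\|\le5$, then $(\alpha,\pi)$ is a $\gamma$-approximate equilibrium.
\end{theorem}

Algorithm~\ref{alg:main} combines this step with the coarse search.

\begin{algorithm}[H]
\small
\caption{Approximate Equilibrium under Budget or ROI Constraints}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A rational instance and $\gamma\in(0,1)$.
\ENSURE A $\gamma$-approximate equilibrium.
\STATE \textbf{Phase I: Coarse Search.} Compute the list of Theorem~\ref{thm:list}.
\FORALL{points $x^0$ in the list}
\STATE \textbf{Phase II: Monotone Refinement.} Freeze the price factors at $x^0$. Compute the point $x$ of Lemma~\ref{lem:solve}.
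\STATE \textbf{Phase III: Exact Ties.} Round $x$ to multipliers $\alpha$ by Lemma~\ref{lem:snap}.
\IF{$(\alpha,\pi(x))$ satisfies Definition~\ref{def:eq}}
\STATE \textbf{return} $(\alpha,\pi(x))$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\head{Frozen Price Factors.}
Fix $x^0$, and define the box
\[
\mathcal B=\{x\in X:\|x-x^0\|\le20\}=\prod_i[\underline x_i,\overline x_i].
\]
The rational bid vector $b^0$ with $b^0_a=g^{x^0_{o(a)}}v_a$ is adapted to every point of $\mathcal B$. Write $Y_i(x)=Y_i(x;b^0)$. This function depends on $x$ only through $\pi(x)$.

The next lemma says that moving up relative to all rivals always tightens an advertiser's constraint. For ROI this needs an argument, because a better slot for a profitable item would loosen the constraint. The point is that an item loses its discount as soon as it gains a position.

\begin{lemma}[Local Monotonicity]\label{lem:monotone}
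Let $x,x'\in\mathcal B$ satisfy $x'_i-x_i\ge x'_j-x_j$ for all $j$. For every admissible $\mu$,
\[
\mu Y_i(x')-T_i(x')\ge\mu Y_i(x)-T_i(x).
\]
\end{lemma}

\begin{proof}
Let $\chi=0$ for budgets and $\chi=1$ for ROI, so that $\mu\ge\chi$. Up to a constant, $\mu Y_i-T_i$ is the expectation of $\sum_{a\in\I_i}c_av_a(\mu q_a-\chi)$. Fix $s$ and $a\in\I_i$. By Lemma~\ref{lem:smooth}(d), the set of items following $a$ can only grow from $x$ to $x'$. If it does not grow, the term of $a$ is unchanged.

Otherwise some item $a'$ of another owner precedes $a$ at $x$ and follows it at $x'$. Then $y_{a'}(x)\ge y_a(x)-\sigma$, so $b^0_{a'}\ge g^{-43}b^0_a$. Hence $a$ has price factor one at $x'$. Its CTR has not decreased, so
\[
c_a(x',s)(\mu-\chi)\ge c_a(x,s)(\mu-\chi)\ge c_a(x,s)\bigl(\mu\,q_a(r(x,s),b^0)-\chi\bigr).\qedhere
\]
\end{proof}

\head{A Nonexpansive Map.}
Let $\mu(t)$ be the piecewise-linear function with $\mu(h)=g^{h+1}$ at the integers. It is increasing and rational at rational points, and
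\begin{equation}\label{eq:mu}
g^t\le g^{\lfloor t\rfloor+1}\le\mu(t)\le g^{\lfloor t\rfloor+2}\le g^{t+2}.
\end{equation}
In particular, $\mu(x_i)$ is admissible for every $x\in X$.

\begin{lemma}[Solving the Frozen Market]\label{lem:solve}
In polynomial time, one can compute a rational point $x\in\mathcal B$ such that, for every advertiser $i$,
\begin{align}
x_i<\overline x_i&\ \Longrightarrow\ g\mu(x_i)Y_i(x)\ge T_i(x),\label{eq:loc1}\\
x_i>\underline x_i&\ \Longrightarrow\ \mu(x_i)Y_i(x)<T_i(x).\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
Define $G_i(x)=\mu(x_i)Y_i(x)-T_i(x)+\eta$, and let $W=\sum_av_a$. The functions $Y_i$ and $V_i$ are at most $W$. By Lemma~\ref{lem:smooth}(c), they are $(WM^3/\sigma)$-Lipschitz. On $[x^-,x^+]$, both $\mu$ and its slope are at most $2\alpha^+$. Hence $G_i$ is $(1/\zeta)$-Lipschitz for $\zeta=\sigma/(5\alpha^+WM^3)$. Define $f:\mathcal B\to\mathcal B$ by letting $f_i(x)$ be the projection of $x_i-\zeta G_i(x)$ onto $[\underline x_i,\overline x_i]$. By Lemma~\ref{lem:smooth}(b), $f$ can be evaluated exactly in polynomial time.

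\emph{The map $f$ is nonexpansive.} Let $x,x'\in\mathcal B$, $D=\|x'-x\|$, and $t=x'_i-x_i$. We claim that
\begin{equation}\label{eq:onesided}
G_i(x')\ge G_i(x)-(D-t)/\zeta.
\end{equation}
If $t<0$, this follows from the Lipschitz bound. If $t\ge0$, put $x''_j=\min\{x'_j,x_j+t\}$ for all $j$. Then $x''\in\mathcal B$, $x''_i=x'_i$, and $\|x''-x'\|\le D-t$. Lemma~\ref{lem:monotone} and the monotonicity of $\mu$ give $G_i(x'')\ge G_i(x)$. The Lipschitz bound between $x''$ and $x'$ then gives~\eqref{eq:onesided}. Consequently,
\[
\bigl(x'_i-\zeta G_i(x')\bigr)-\bigl(x_i-\zeta G_i(x)\bigr)\le t+(D-t)=D.
\]
Exchanging $x$ and $x'$ gives the opposite bound, and projection does not increase distances.

\emph{Reading off the solution.} By Theorem~\ref{thm:blackbox}, compute $\tilde x$ with $\|f(\tilde x)-\tilde x\|\le\zeta\eta/4$, and let $x=f(\tilde x)$. The required accuracy has polynomially many bits. By the Lipschitz bound, $|G_i(x)-G_i(\tilde x)|\le\eta/4$.

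If $x_i<\overline x_i$, then $x_i\ge\tilde x_i-\zeta G_i(\tilde x)$, so $G_i(\tilde x)\ge-\eta/4$ and $G_i(x)\ge-\eta/2$. Lemma~\ref{lem:tolerance} gives~\eqref{eq:loc1}. Symmetrically, $x_i>\underline x_i$ implies $G_i(x)\le\eta/2$, which gives~\eqref{eq:loc2}.
\end{proof}

\head{Removing the Artificial Boundary.}
The conditions above say nothing useful on faces of $\mathcal B$ that are not faces of $X$. A maximum principle keeps the solution away from those faces.

\begin{lemma}[Comparison with the Reference Point]\label{lem:compare}
Suppose $\|x^0-x^*\|\le5$. Every $x\in\mathcal B$ that satisfies~\eqref{eq:loc1} and~\eqref{eq:loc2} has $\|x-x^*\|<15$. Hence these implications also hold with $x^+$ and $x^-$ in place of $\overline x_i$ and $\underline x_i$.
\end{lemma}

\begin{proof}
The vectors $b^0$ and $b(x^*)$ agree in each coordinate up to a factor $g^6$. So their price factors agree up to a factor $g^{12}$ in every ranking, and
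\begin{equation}\label{eq:frozen}
g^{-12}\widetilde P_i(x^*)\le g^{x^*_i}Y_i(x^*)\le g^{12}\widetilde P_i(x^*).
\end{equation}

Let $i$ maximize $x_i-x^*_i$, and suppose that the maximum is at least $13$. Then $x^*_i<x^+$ and $x_i>\underline x_i$. With $\mu=\mu(x_i)\ge g^{x^*_i+13}$, inequalities~\eqref{eq:frozen} and~\eqref{eq:ref1} give $\mu Y_i(x^*)\ge g\widetilde P_i(x^*)\ge T_i(x^*)$. Lemma~\ref{lem:monotone} yields $\mu Y_i(x)\ge T_i(x)$, contradicting~\eqref{eq:loc2}.

Next let $i$ maximize $x^*_i-x_i$, and suppose that the maximum is at least $15$. Then $x^*_i>x^-$ and $x_i<\overline x_i$. With $\mu=g\mu(x_i)\le g^{x^*_i-12}$, inequalities~\eqref{eq:frozen} and~\eqref{eq:ref2} give $\mu Y_i(x^*)\le\widetilde P_i(x^*)<T_i(x^*)$. Lemma~\ref{lem:monotone} yields $\mu Y_i(x)<T_i(x)$, contradicting~\eqref{eq:loc1}.

Thus $\|x-x^0\|<20$. So $x_i=\overline x_i$ only if $x_i=x^+$, and $x_i=\underline x_i$ only if $x_i=x^-$.
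\end{proof}

\head{Recovering Exact Ties.}
The rankings in $\pi(x)$ may invert items whose scores differ by at most $\sigma$. We can turn all these near ties into exact ties at once.

\begin{lemma}[Exact Ties]\label{lem:snap}
Given a rational $x\in X$, one can compute in polynomial time a rational $\alpha\in[\alpha^-,\alpha^+]^n$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\alpha_{o(a)}v_a\ge\alpha_{o(a')}v_{a'}$ whenever $y_a(x)\ge y_{a'}(x)-\sigma$;
\item $g^{\lfloor x_i\rfloor}\le\alpha_i\le g^{\lfloor x_i\rfloor+1}$ for every $i$;
\item $\alpha_i=\alpha^+$ if $x_i=x^+$, and $\alpha_i=\alpha^-$ if $x_i=x^-$.
\end{enumerate}
In particular, every ranking in the support of $\pi(x)$ is valid at $\alpha$.
\end{lemma}

\begin{proof}
Introduce $\alpha_0=1$. Every requirement, including the range of $\alpha$, consists of inequalities $\alpha_j\le\kappa\alpha_k$, where the rational $\kappa>0$ has numerator and denominator at most $2^\ell$. View each inequality as an arc of weight $\kappa$ on the vertices $0,\dots,n$, allowing loops. After taking logarithms, this is a system of difference constraints. It is feasible if and only if the product of the weights on every simple cycle is at least one.

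The point $\alpha_i=g^{x_i}$ violates each inequality by a factor of at most $g^{3\sigma}$. Multiplying around a simple cycle, we see that its product is at least
\[
g^{-3\sigma(n+1)}\ge1-3\sigma(n+1)>1-2^{-\ell(n+1)}.
\]
This product is a rational with denominator at most $2^{\ell(n+1)}$, so it is at least one. The Bellman--Ford algorithm, run with products in place of sums, finds a rational solution in polynomial time. The last assertion follows from (a) and Lemma~\ref{lem:smooth}(a).
\end{proof}

\head{Correctness and Running Time.}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Compute $x$ by Lemma~\ref{lem:solve} and $\alpha$ by Lemma~\ref{lem:snap}, and return $(\alpha,\pi(x))$. This takes polynomial time for every $x^0$, and bid consistency always holds. Now suppose $\|x^0-x^*\|\le5$.

Let $b$ be the bids at $\alpha$. By Lemma~\ref{lem:snap}(b), each ratio $b_a/b^0_a$ lies in $[g^{-20},g^{21}]$. So in every ranking $r$, the quantities $p_a(r,b)/b_a$ and $p_a(r,b^0)/b^0_a$ agree up to a factor $g^{41}$. If $r$ is valid at $\alpha$, the first quantity is also at most one. Hence
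\[
g^{-91}q_a(r,b^0)\le p_a(r,b)/b_a\le q_a(r,b^0).
\]
The true payments therefore satisfy $g^{-91}\alpha_iY_i(x)\le P_i\le\alpha_iY_i(x)$. By~\eqref{eq:mu} and Lemma~\ref{lem:snap}(b),
\[
g^{-93}\mu(x_i)Y_i(x)\le P_i\le\mu(x_i)Y_i(x).
\]
The true target is $T_i=T_i(x)$, since the distribution is $\pi(x)$.

If $x_i>x^-$, then Lemma~\ref{lem:compare} and~\eqref{eq:loc2} give $P_i<T_i$. If $x_i=x^-$, then $\alpha_i=\alpha^-$, and feasibility is automatic. Finally, if $\alpha_i<\alpha^+$, then $x_i<x^+$. In that case Lemma~\ref{lem:compare} and~\eqref{eq:loc1} give
\[
P_i\ge g^{-94}T_i\ge(1-94\varepsilon)T_i\ge(1-\gamma)T_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} checks Definition~\ref{def:eq} in exact arithmetic, so any output is correct. By Theorems~\ref{thm:list} and~\ref{thm:local}, some iteration passes the check. The total time is
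\[
2^{O(\Lambda)}\poly(L,1/\gamma)=(2\rho)^{O(1/\gamma)}\poly(L).\qedhere
\]
\end{proof}

\begin{remark}[The Fixed-Point Subroutine]
Theorem~\ref{thm:blackbox} is used only in Lemma~\ref{lem:solve}. The earlier algorithm of Soleymani and Farina~\cite{SF26} reaches accuracy $\xi$ in time $\log(1/\xi)^{O(\log^2n)}$ for $n\ge2$. Using it instead multiplies the running time by $(L/\gamma)^{O(\log^2n)}$.
\end{remark}

\head{Several Auctions.}
Suppose that the items are partitioned among $Q$ auctions with separate slots, and that each advertiser uses one multiplier and one budget for all of them. With one slot per auction, this is second-price pacing with $Q$ goods. Define $\rho$ by~\eqref{eq:spread}, with $c_1$ the largest CTR in any auction.

\begin{corollary}
With $Q$ auctions and budget constraints, a $\gamma$-approximate equilibrium can be computed in time $(2\rho)^{O(Q/\gamma)}\poly(L)$.
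\end{corollary}

\begin{proof}
Restrict $r(x,s)$ to each auction, and read ``follows'' and ``precedes'' within an auction. The proofs in Sections~\ref{sec:foundations} and~\ref{sec:local} are unchanged. In Section~\ref{sec:coarse}, use one function $C$ and $\Lambda$ buckets per auction. Lemma~\ref{lem:witness}(c) holds for witness items in the same auction. No budget advertiser has $e_i>\Lambda$, by~\eqref{eq:range}. Applying the proof of Lemma~\ref{lem:total} to each auction bounds the total displacement by $4Q\Lambda$. Each enumeration in Theorem~\ref{thm:list} then has size $2^{O(Q\Lambda)}$.
\end{proof}

\section{Limits of Approximation}\label{sec:lower}

The algorithm is exponential in the number $\Lambda$ of distinguishable bid levels. We now show that a constant number of levels suffices to encode one gate of a PPAD-hard problem.

A \textsc{Pure-Circuit} instance has nodes and gates. The nodes of a gate are distinct, and every node is the output of exactly one gate. A solution assigns $0$, $1$, or $\bot$ to each node, subject to the following rules. A NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$. A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$, and if the input lies in $\{0,1\}$, then both outputs equal it. Finding a solution is PPAD-complete~\cite{DFHM24}.

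\begin{theorem}[A Reduction with Closely Spaced Scales]\label{thm:reduction}
Let $1/\gamma\ge2$ be an integer. In either model, a \textsc{Pure-Circuit} instance with $m$ gates can be transformed in time $\poly(m/\gamma)\,e^{O(\gamma m)}$ into an auction with full display, unit CTRs, and spread $\rho\le e^{1200\gamma m}$. From any $\gamma$-approximate equilibrium, a solution of the circuit can be read off in polynomial time.
\end{theorem}

\head{Inverting Thresholds.}
We first pass to a network with nodes $1,\dots,N$, where $N\le4m$. Each node $j$ has a set $I_j$ of one or two other nodes as inputs, and a threshold $\theta_j\in\{40,50\}$. We seek real numbers $x_j$ such that
\begin{equation}\label{eq:network}
\max_{i\in I_j}x_i\le\theta_j-5\ \Longrightarrow\ x_j\ge60,
\qquad
\max_{i\in I_j}x_i\ge\theta_j+5\ \Longrightarrow\ x_j\le30.
\end{equation}
Decode $x_j\le30$ as $0$, $x_j\ge60$ as $1$, and all other values as $\bot$. With either threshold, a node with two inputs is a NOR gate, and a node with one input negates a Boolean input.

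For a PURIFY gate with input $i$, add two nodes with input $i$ and thresholds $40$ and $50$. Feed each of them into one of the two outputs. A Boolean input is negated twice. For any input, either $x_i\ge45$ and the first new node is $0$, or $x_i\le45$ and the second new node is $1$. So at least one output is Boolean. Thus every solution of~\eqref{eq:network} decodes to a solution of the circuit.

\head{The Auction.}
Let $\lambda=1+\gamma$, $h_j=200j$, and $k=\lceil N\lambda^{200N+60}/\gamma\rceil$. Every node is an advertiser. The following items are located at node $j$.
\begin{itemize}
\item A \emph{block} of $k$ items, owned by $j$, each of weight $\lambda^{h_j+\theta_j}$.
\item For each $i\in I_j$, one \emph{signal} item, owned by $i$, of weight $\lambda^{h_j}$.
\item In the ROI model only, $1/\gamma+1$ \emph{anchors}. Each anchor is a new advertiser with one item of value $\lambda^{h_j+\theta_j+60}$.
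\end{itemize}
In the ROI model, the value of a block or signal item is its weight, and we set $x_j=\log_\lambda\alpha_j$. In the budget model, its value is $\lambda^{60}$ times its weight, the budget is $B_j=k\lambda^{h_j+\theta_j}$, and we set $x_j=60+\log_\lambda\alpha_j$. In both models, advertiser $j$ bids $\lambda^{x_j}$ times the weight of each item. All items are displayed with CTR one.

The signal items owned by any one advertiser have total weight at most $\gamma k\lambda^{-60}$. Consequently,
\begin{equation}\label{eq:target}
k\lambda^{h_j+\theta_j}\le T_j\le k\lambda^{h_j+\theta_j+1}.
\end{equation}
We also have $v_{\max}/v_{\min}\le\lambda^{200N}$ and $\omega\le\lambda^{61}$. Thus $\rho\le e^{300\gamma N}\le e^{1200\gamma m}$, and the construction takes the stated time.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Fix a $\gamma$-approximate equilibrium. We show that $x$ satisfies~\eqref{eq:network}. Two facts hold for every node $j$.
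\begin{enumerate}[label=(\Alph*)]
\item It is impossible that all block items of $j$ always pay at least $\lambda^{h_j+\theta_j+2}$.
\item If $x_j<60$, then some block item of $j$ pays more than $\lambda^{h_j+\theta_j-4}$ in some supported ranking.
\end{enumerate}
Fact (A) follows from feasibility and~\eqref{eq:target}. For (B), note that $x_j<60$ implies $\alpha_j<\alpha^+$; in the ROI model this uses $A>v_{\max}/v_{\min}>\lambda^{60}$. Since $1-\gamma\ge\lambda^{-2}$, approximately maximal pacing gives $P_j\ge k\lambda^{h_j+\theta_j-2}$. The signal items of $j$ cost at most $\gamma k$ in total. If (B) failed, we would have $P_j\le k\lambda^{h_j+\theta_j-4}+\gamma k\le k\lambda^{h_j+\theta_j-3}$, a contradiction.

\emph{Range.} Prices do not exceed bids, so (B) gives $x_j\ge-4$. In the budget model, $x_j\le60$. In the ROI model, let $\beta$ be the lowest bid of an anchor at $j$. In every ranking, all but one of these anchors pay at least $\beta$. Summing their ROI constraints gives $\beta\le\lambda^{h_j+\theta_j+61}$. If $x_j>61$, every block item would therefore pay at least $\beta\ge\lambda^{h_j+\theta_j+60}$, contradicting (A). Hence $x_j\in[-4,61]$ in both models. All block and signal items at $j$ thus bid between $\lambda^{h_j-4}$ and $\lambda^{h_j+111}$.

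\emph{High input.} Suppose that $x_i\ge\theta_j+5$ for some $i\in I_j$, and that $x_j>30$. The block at $j$ bids more than $\lambda^{h_j+70}$, while the signal of $i$ at $j$ bids at most $\lambda^{h_j+61}$. So this signal follows the whole block. Every block item then pays at least $\lambda^{h_j+\theta_j+5}$, contradicting (A).

\emph{Low inputs.} Suppose that $x_i\le\theta_j-5$ for all $i\in I_j$, and that $x_j<60$. The block at $j$ bids strictly less than the anchors at $j$ and all items at later nodes, so none of these sets its price. The signals at $j$, and the blocks and signals at earlier nodes, bid at most $\lambda^{h_j+\theta_j-5}$. In the ROI model, an anchor at an earlier node has value below $\lambda^{h_j}$, while each signal at $j$ bids at least $\lambda^{h_j}$. That anchor cannot bid more than such a signal, since it would then pay more than its value. Hence every block item at $j$ always pays at most $\lambda^{h_j+\theta_j-5}$, contradicting (B).
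\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), take $\gamma=1/(2000m)$ in Theorem~\ref{thm:reduction}. The reduction runs in polynomial time, and $\rho\le e^{0.6}<2$.

For (b), fix $\gamma$ with $1/\gamma$ an integer. The constructed auction has $\rho L\le\poly(m)\,e^{O(\gamma m)}$. The assumed algorithm therefore solves the circuit in time $\poly(m)\,e^{O(\gamma(1+f(\gamma))m)}$, where the constant hidden in the exponent is absolute. Since $\gamma(1+f(\gamma))\to0$, a sufficiently small $\gamma$ gives time $O(2^{\delta m})$.
\end{proof}

\section{Conclusion}

The cost of approximating a GSP autobidding equilibrium is governed by the number of distinguishable bid levels, which is about $(\log2\rho)/\gamma$. Time exponential in this number suffices, whatever the numbers of advertisers, products, and slots. It is also necessary unless \textsc{Pure-Circuit} has subexponential algorithms. In particular, every market of polynomial spread can be solved to any fixed accuracy in polynomial time.

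The spread in our bound compares products across advertisers, and in the budget model it also involves the budgets. It remains open whether an approximation scheme exists when only the ratio of values \emph{within} each catalog is bounded. The bid axis may then contain many gaps, but each advertiser occupies only a short part of it.

\end{document}
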